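\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\G}{\mathcal{G}}
\newcommand{\go}{\mathcal{G}^{(0)}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inv}{^{-1}}
\newcommand{\cj}[2]{{}^{#1}{#2}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A relative uniqueness theorem]{A relative uniqueness theorem and the ideal structure of Steinberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
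Clark, Exel and Pardo showed that every nonzero ideal of the Steinberg algebra of a second-countable, ample, Hausdorff groupoid meets the algebra of the interior of the isotropy. We replace that interior by subbundles defined through finiteness of conjugacy classes, which may have infinite index in every fibre. Our theorem allows a twist and any unital commutative coefficient ring, needs no countability, and holds for non-Hausdorff groupoids modulo singular functions. For Hausdorff groupoids we then determine exactly when the identity component of a torsion-free nilpotent grading detects ideals, when all graded ideals come from open invariant sets, and when the Steinberg algebra is prime or semiprime.
\end{abstract}

\maketitle

\section{Introduction}

The Steinberg algebra $A_R(\G)$ of an ample groupoid \cite{St10,CFST} is a common generalisation of group rings and Leavitt path algebras. A uniqueness theorem names a subalgebra that \emph{detects ideals}, meaning that it has nonzero intersection with every nonzero ideal. Clark, Exel and Pardo \cite[Theorem~3.1]{CEP}, following a $C^*$-algebraic result of \cite{BNRSW}, proved that when $\G$ is second-countable and Hausdorff one may take the algebra of $\I=\Iso(\G)^\circ$, the interior of the isotropy.

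Later work has widened the setting of this theorem. A version with coefficients in a sheaf, phrased through the centraliser of the diagonal, appears in \cite{CGS}. A twisted version appears in \cite[Theorem~3.7]{BCC}, for Hausdorff groupoids in which the units with isotropy inside $\I$ are dense. For $C^*$-algebras, \cite[Theorem~4.7]{CN1} and \cite[Proposition~2.2]{Starling} treat non-Hausdorff groupoids, using open subgroupoids that contain the whole isotropy group at a dense set of units; see also \cite{EGL}. These results do not reduce the generic isotropy groups on which injectivity must be tested.

Here we do reduce them. To an open subgroupoid $\LL\supseteq\go$ we attach its \emph{FC-centraliser} $\Delta(\LL)\subseteq\I$, made up of the local sections of $\I$ with finitely many $\LL$-conjugates. Suppose that $\N\subseteq\LL\cap\I$ is an open subbundle normalised by $\LL$ and $\I$, and that small sections of $\I$ have finitely many $\LL$-conjugates modulo $\N$. Our main result, Theorem~\ref{thm:main}, then allows $\I$ to be replaced by
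\[
\N\,\Delta(\LL).
\]
The choice $\LL=\N=\go$ returns the uniqueness theorems of \cite{CEP} and \cite{BCC}, without their countability and density assumptions. Other choices give stronger conclusions even for second-countable Hausdorff groupoids with no twist. For instance, $[\I,\I]\,\Delta(\I)$ can always be used.

The model for this result is the theory of intersection theorems for group rings, due to Zalesskii, Passman and others \cite[Chapters~4 and~9]{Passman}, and we claim no novelty for discrete groups. From that theory we borrow the use of finite conjugacy classes and of elements of minimal length. The usual way of shortening such an element is to form a commutator, but this may give zero when there are nilpotent ideals. We shorten it instead by a rank count, in the spirit of the Capelli identities, which works over any commutative ring and with any twist. Conjugacy class conditions have also been used for operator algebras of groupoids and group actions \cite{BCDK,DWZ,GU}.

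Section~\ref{sec:prelim} fixes notation and introduces $\Delta(\LL)$, and Section~\ref{sec:main} contains the uniqueness theorem. The two sections after that concern untwisted algebras of Hausdorff groupoids.

In Section~\ref{sec:graded} we consider a cocycle $c:\G\to\Gamma$. For torsion-free nilpotent $\Gamma$ we show that our theorem is sharp: the algebra of $c\inv(e)$ detects ideals if and only if $c$ is trivial on $\Delta(\G)$. For arbitrary $\Gamma$ we replace the hypothesis of the graded ideal theorem of \cite{CEP} by a strictly weaker one, which is also necessary.

In Section~\ref{sec:prime} we characterise the prime and the semiprime Steinberg algebras, extending the theorems of Connell and Passman for group rings. Steinberg \cite{St19} found separate necessary and sufficient conditions and settled the effective case; for partial crossed products see \cite{LLOW}.

Ideals of $A_R(\G)$ correspond to certain families of ideals in the isotropy group rings \cite{RH}. In Section~\ref{sec:example} we show that our theorem nevertheless cannot be obtained by applying results on group rings one fibre at a time.

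\section{Preliminaries}\label{sec:prelim}

Throughout, $R$ is a nonzero unital commutative ring and $\G$ is a nonempty \emph{ample} groupoid: an \'etale groupoid whose unit space $\go$ is locally compact, Hausdorff and zero-dimensional. We assume that $\G$ itself is Hausdorff only when we say so. The range and source maps are $r$ and $s$. For a subgroupoid $\LL$ and $V\subseteq\go$ we put $\LL|_V=\LL\cap r\inv(V)\cap s\inv(V)$. We call $\LL$ \emph{wide} if it contains $\go$.

We write $\I$ for the interior of $\{\gamma:r(\gamma)=s(\gamma)\}$, and call $\G$ \emph{effective} if $\I=\go$. A \emph{subbundle} is a wide open subgroupoid $\N$ of $\I$, and $\N_x$ is its fibre at $x$. It is \emph{$\LL$-invariant} if it is stable under conjugation by elements of $\LL$, and \emph{$\LL$-normal} if it is both $\LL$-invariant and $\I$-invariant.

A \emph{discrete twist} is a locally trivial central extension
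\[
\go\times R^\times\longrightarrow\Sigma\overset{q}{\longrightarrow}\G,
\]
where $R^\times$ is discrete. A compact open bisection $X\subseteq\Sigma$ determines a function $\tilde1_X:\Sigma\to R$, equal to $t\inv$ on $tX$ for $t\in R^\times$ and to zero elsewhere. The twisted Steinberg algebra
\[
A=A_R(\G;\Sigma)
\]
is the span of these functions under convolution, and $\tilde1_X\tilde1_Y=\tilde1_{XY}$; see \cite[Section~2]{Recon}. We use the same definition when $\G$ is not Hausdorff. The trivial twist gives $A_R(\G)$.

We call $\tilde1_X$ a \emph{lift} of $B=q(X)$, denote it by $u_B$, and put $u_B^*=\tilde1_{X\inv}$. By local triviality, every compact open bisection of $\G$ has a lift, and two lifts differ by a locally constant $R^\times$-valued factor. A product of lifts of $B$ and $B'$ is a lift of $BB'$. A compact open set $V\subseteq\go$ has a canonical lift $1_V$. These elements are local units, so every ring ideal of $A$ is an $R$-submodule. For an open subgroupoid $\K$, let $A(\K)$ be the subalgebra spanned by the lifts of compact open bisections in $\K$.

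The \emph{support} of $f\in A$ is $\supp f=q(\{\sigma:f(\sigma)\neq0\})$. Following \cite{CEPSS}, we call $f$ \emph{singular} if its support has empty interior. If $\G$ is Hausdorff, only $0$ is singular.

\subsection{Sections}
Let $V\subseteq\go$ be nonempty, compact and open. A \emph{section over $V$} is a compact open bisection $b\subseteq\I$ with $s(b)=V$. The sections over $V$ form a group, whose identity $V$ we also denote by $1$. A \emph{move} is a nonempty compact open bisection of $\G$. If $S$ is a move with $s(S)\subseteq V$, then
\[
\cj Sb=SbS\inv
\]
is a section over $r(S)$. The map $b\mapsto\cj Sb$ preserves products and disjointness.

To \emph{shrink $V$} is to replace it by a nonempty compact open subset $W$. At the same time we replace each section $b$ over $V$ by $Wb$, each move $S$ with range $V$ by $WS$, and each lift $u$ of one of these by $1_Wu$, keeping the old names. Equalities, inclusions and disjointness survive shrinking.

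If a section $b$ meets an open set $O$, we can shrink $V$ so that $b\subseteq O$. Hence finitely many requirements of the form ``$b$ is contained in $O$ or is disjoint from $O$'' can be met simultaneously.

We say that $f\in A$ is \emph{elementary over $V$} if
\begin{equation}\label{eq:elem}
f=\sum_{b\in F}\rho_bu_b,
\end{equation}
where $F$ is a nonempty finite set of pairwise disjoint sections over $V$ and $0\ne\rho_b\in R$. Then $\supp f=\bigcup F$, so $f$ is not singular, and $f$ stays elementary when $V$ is shrunk. Any linear combination of lifts of sections over $V$ becomes zero or elementary after a suitable shrinking. Indeed, we can arrange that any two of the sections are equal or disjoint and that lifts of equal sections are proportional, and then collect terms.

\subsection{The FC-centraliser}

\begin{definition}\label{def:fc}
Let $\LL$ be a wide open subgroupoid of $\G$ and $\N$ an $\LL$-normal subbundle. A section $b$ over $V$ is \emph{$\LL$-finite modulo $\N$} if there is a finite set $C$ of sections over $V$, called a \emph{witness}, with the following property: for every move $S\subseteq\LL|_V$, the section $\cj Sb$ meets $\kappa\N$ for some $\kappa\in C$. The union of all such sections $b$, over all $V$, is denoted by $\Delta(\LL,\N)$.

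When $\N=\go$ we say that $b$ is \emph{$\LL$-finite}, and we call $\Delta(\LL)=\Delta(\LL,\go)$ the \emph{FC-centraliser} of $\LL$. The \emph{FC-centre} of $\G$ is $\Delta(\G)$.
\end{definition}

Since $\kappa\N$ is open, the condition says that $\cj Sb$ lies inside some $\kappa\N$ after $r(S)$ is shrunk. If $\G$ is Hausdorff then $\bigcup C$ is closed, so $b$ is $\LL$-finite exactly when all conjugates of its elements by $\LL|_V$ lie in finitely many sections over $V$. For a discrete group, $\Delta(\G)$ is the usual FC-centre.

\begin{lemma}\label{lem:delta}
The sections over $V$ that are $\LL$-finite modulo $\N$ form a group, and they remain $\LL$-finite modulo $\N$ when $V$ is shrunk. The set $\Delta(\LL,\N)$ is an $\LL$-invariant subbundle containing the subbundle $\N\Delta(\LL)$.
\end{lemma}

\begin{proof}
A witness remains a witness after shrinking. Let $b,b'$ have witnesses $C,C'$, and let $S\subseteq\LL|_V$ be a move. After shrinking $r(S)$ twice we have $\cj Sb\subseteq\kappa\N$ and $\cj S{b'}\subseteq\kappa'\N$, with $\kappa\in C$ and $\kappa'\in C'$. As $\N$ is $\I$-invariant, $\cj S{(b\inv b')}\subseteq\kappa\inv\kappa'\N$. So $C\inv C'$ is a witness for $b\inv b'$.

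Sections inside $\N$ have the witness $\{1\}$, and $\LL$-finite sections are $\LL$-finite modulo $\N$. The product $\N\Delta(\LL)$ is a subbundle because $\N$ is $\I$-invariant.

Finally, let $T\subseteq\LL$ be a move with $s(T)=V$. If $S\subseteq\LL|_{r(T)}$ is a move, then $T\inv ST$ is a move in $\LL|_V$. Hence $\{\cj T\kappa:\kappa\in C\}$ is a witness for $\cj Tb$, which gives $\LL$-invariance.
\end{proof}

In particular, after shrinking, any given section is either $\LL$-finite or disjoint from $\Delta(\LL)$. The same holds modulo $\N$.

\section{A relative uniqueness theorem}\label{sec:main}

Let $\LL$ be a wide open subgroupoid of $\G$. An \emph{$\LL$-series} is an increasing family $(\N_\alpha)_{\alpha\le\mu}$ of subbundles, indexed by ordinals, such that
\begin{itemize}
\item $\N_\mu=\I$, and $\N_\alpha=\bigcup_{\beta<\alpha}\N_\beta$ for limit ordinals $\alpha$;
\item for $\alpha<\mu$, the subbundle $\N_\alpha$ is $\LL$-normal and contained in $\LL$, and $\N_{\alpha+1}\subseteq\Delta(\LL,\N_\alpha)$.
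\end{itemize}
The case described in the introduction is $\mu=1$.

\begin{thm}[Relative Uniqueness Theorem]\label{thm:main}
Let $\G$ be an ample groupoid, $R$ a unital commutative ring and $\Sigma$ a discrete twist. Let $\LL$ be a wide open subgroupoid, let $\N$ be the first term of an $\LL$-series, and put $\K=\N\Delta(\LL)$.
\begin{enumerate}[(a)]
\item Every ideal of $A_R(\G;\Sigma)$ that contains a nonsingular element contains an elementary element of $A(\K)$.
\item Suppose that $\G$ is Hausdorff or, more generally, that $0$ is the only singular element. Then a ring homomorphism defined on $A_R(\G;\Sigma)$ is injective if and only if it is injective on $A(\K)$.
\end{enumerate}
\end{thm}

The restriction concerning singular elements cannot be dropped even when $\K=\I$, by the example closing \cite[Section~3]{CEP}.

The proof uses two lemmas and a proposition. The first lemma is the compression argument of \cite[Lemma~3.3]{CEP}. It needs no countability because we do not fix a unit in advance.

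\begin{lemma}\label{lem:compress}
An ideal of $A$ that contains a nonsingular element contains an elementary element having $1$ among its sections.
\end{lemma}

\begin{proof}
Let $f$ be a nonsingular element of the ideal, and choose a move $B\subseteq\supp f$. Replacing $f$ by $u_B^*f$, we may assume that $\supp f$ contains $V=s(B)$. Write $f=\sum_i\rho_iu_{B_i}$.

For each $i$ in turn, we shrink $V$ so that $VB_iV$ is empty or a section over $V$; this persists under further shrinking. If $VB_iV$ contains some $\gamma$ with $r(\gamma)\ne s(\gamma)$, then, as $\go$ is Hausdorff, $WB_iW=\emptyset$ for a small compact open neighbourhood $W\subseteq V$ of $s(\gamma)$. We replace $V$ by $W$. Otherwise the open set $VB_iV$ lies in $\I$, and if it is nonempty we replace $V$ by its source.

Now $1_Vf1_V$ lies in the ideal, is a linear combination of lifts of sections over $V$, and has $V$ in its support. After a last shrinking it is elementary with $1$ among its sections.
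\end{proof}

The second lemma is a groupoid form of P.~M.~Neumann's separation lemma for permutation groups \cite{Neumann}. We adapt the standard inductive proof of that result.

\begin{lemma}\label{lem:separate}
Let $F$ and $C$ be finite sets of sections over $V$, with every member of $F$ disjoint from $\Delta(\LL)$. Then there is a move $S\subseteq\LL|_V$ such that $\cj Sb\cap\kappa=\emptyset$ for all $b\in F$ and $\kappa\in C$.
\end{lemma}

\begin{proof}
We use induction on $|F|$, for all $V$ and $C$ at once. If $F$ is empty, take $S=V$. Otherwise fix $b\in F$ and put $F'=F\setminus\{b\}$.

Since $C$ is not a witness for $b$, there is a move $T\subseteq\LL|_V$ with $\cj Tb$ disjoint from $\bigcup C$. If $S$ solves the problem over $s(T)$ for $F$ and $\{T\inv\kappa T:\kappa\in C\}$, then $TS$ solves the original problem. So we may assume that $b$ is disjoint from $\bigcup C$.

Let $O$ be the union of the sections $\cj Sb$ over all moves $S\subseteq\LL|_V$. Treating the members of $C$ one at a time, we find a nonempty compact open $W\subseteq V$ and a subset $C_0\subseteq C$ such that
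\begin{itemize}
\item if $\kappa\in C\setminus C_0$, then $W\kappa\cap O=\emptyset$;
\item if $\kappa\in C_0$, then $W\kappa=\cj{T_\kappa}b$ for a move $T_\kappa\subseteq\LL|_V$ with range $W$.
\end{itemize}
By induction there is a move $S\subseteq\LL|_W$ such that, for $b'\in F'$, the section $\cj S{b'}$ is disjoint from $\kappa'$ and from $\cj{T_\kappa}{\kappa'}$ for all $\kappa'\in C$ and $\kappa\in C_0$.

If $\cj Sb$ is disjoint from $\bigcup C$, we are done. Otherwise shrink $r(S)$ so that $\cj Sb\subseteq\kappa$ for some $\kappa\in C$. Then $\kappa\in C_0$, and $S'=T_\kappa\inv S$ is a move in $\LL|_V$. We have $\cj{S'}b\subseteq b$, which is disjoint from $\bigcup C$. For $b'\in F'$ and $\kappa'\in C$, the section $\cj{S'}{b'}$ is disjoint from $\kappa'$ because $\cj S{b'}$ is disjoint from $\cj{T_\kappa}{\kappa'}$. So $S'$ is as required.
\end{proof}

\begin{prop}\label{prop:descent}
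Let $\N\subseteq\LL$ be an $\LL$-normal subbundle. If an ideal $J$ of $A$ contains an elementary element supported in $\Delta(\LL,\N)$, then it contains an elementary element supported in $\N\Delta(\LL)$.
\end{prop}

\begin{proof}
Write $\Delta=\Delta(\LL)$. Call an elementary element \eqref{eq:elem} \emph{admissible} if it lies in $J$, is supported in $\Delta(\LL,\N)$, and each $b\inv b'$ with $b,b'\in F$ is contained in $\N$ or disjoint from $\N$. Its \emph{length} is the number of classes into which $F$ is divided by the relation $b\inv b'\subseteq\N$. Admissible elements exist by shrinking, and further shrinking preserves admissibility and length.

\smallskip
\emph{Step 1: a shortest element.}
Choose an admissible element $f=\sum_{b\in F}\rho_bu_b$ of least length, say over $U$. Multiplying on the left by some $u_b^*$, we may assume that $1\in F$. Shrink $U$ so that
\begin{itemize}
\item each $b\in F$ is $\LL$-finite modulo $\N$, and is contained in or disjoint from $\N\Delta$;
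\item each $b'b\inv$ with $b,b'\in F$ is $\LL$-finite or disjoint from $\Delta$.
\end{itemize}
From now on $U$ is fixed. Let $D$ be the set of $\LL$-finite sections of the form $b'b\inv$, and let $E$ be the set of the remaining ones. Choose a common witness $C$ for the members of $D$, containing $1$ and closed under inverses. Choose also a common witness $C'$, modulo $\N$, for the members of $F$.

We claim that $f$ is supported in $\N\Delta$. Suppose not. Then some class $F_1\subseteq F$ consists of sections disjoint from $\N\Delta$. Let $F_0$ be the class of $1$, whose members lie in $\N$, and put
\[
v=\sum_{b\in F_0}\rho_bu_b,\qquad w=\sum_{b\in F_1}\rho_bu_b,\qquad
\mathfrak a=\{\lambda\in R:\lambda w=0\}.
\]
The ideal $\mathfrak a$ is proper. If $\lambda\in\mathfrak a$, then $\lambda f$ is zero or admissible of smaller length. Hence
\begin{equation}\label{eq:ann}
\mathfrak a\rho_b=0\qquad(b\in F).
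\end{equation}

Let $\Lambda\subseteq F_0$ be a set of representatives for the equivalence relation $b'b\inv\subseteq\Delta$ on $F_0$, and let $n=|\Lambda|$. Every member of $F_0$ has the form $da$ with $d\in D$ and $a\in\Lambda$. By the choice of $\Lambda$ and $F_1$,
\begin{equation}\label{eq:letters}
zy\inv\in E\quad\text{if $y,z\in\Lambda\cup F_1$ are distinct and not both in $F_1$.}
\end{equation}
Fix an integer $m>|F|\,|C|\,n$.

\smallskip
\emph{Step 2: conjugates in general position.}
Put $M=m|C'|^{|F|}$. We construct moves $S_1,\dots,S_M\subseteq\LL|_U$ with a common range $V$. For a section $b$ over $U$ write $b^{(k)}=\cj{S_k}b$. Let $P_k$ be the finite set of products $b_1^{(1)}\cdots b_{k-1}^{(k-1)}$ with all $b_j\in F$, where $P_1=\{1\}$. We require that, for every $k$,
\begin{equation}\label{eq:generic}
\varepsilon^{(k)}\cap\kappa p\inv p'=\emptyset
\qquad(\varepsilon\in E,\ \kappa\in C,\ p,p'\in P_k).
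\end{equation}
Start with $V=U$. Given $S_1,\dots,S_{k-1}$ with range $V$, Lemma~\ref{lem:separate} provides a move $S_k\subseteq\LL|_V$ satisfying \eqref{eq:generic}. We then shrink $V$ to $r(S_k)$, which preserves the earlier conditions.

Next shrink $V$ so that each $b^{(k)}$, for $b\in F$, lies in $\kappa'\N$ for some $\kappa'\in C'$. Choosing these $\kappa'$ assigns to every $k$ a function $F\to C'$, and some function occurs at least $m$ times. Keep $m$ of the corresponding moves and renumber them $S_1,\dots,S_m$ in their original order. Since $1\in F$, condition \eqref{eq:generic} still holds, and now
\begin{equation}\label{eq:coset}
b^{(k)}\subseteq b^{(1)}\N\qquad(b\in F,\ 1\le k\le m).
\end{equation}

Finally, let $t$ be a product of at most $m$ sections of the form $a^{(j)}$ with $a\in\Lambda$. Then $t\subseteq\N\subseteq\LL$, so $tS_k$ is a move in $\LL|_U$ with range $V$. There are finitely many such products, and $C$ is a witness for each $d\in D$. After shrinking $V$ we may therefore assume that
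\begin{equation}\label{eq:absorb}
t\,d^{(k)}t\inv\in\{V\kappa:\kappa\in C\}
\end{equation}
for all such $t$, all $d\in D$ and all $k$.

\smallskip
\emph{Step 3: words.}
Let $\Xi$ be the set of pairs $\xi=(k,(a_j)_{j\ne k})$, where $k$ and $j$ range over $\{1,\dots,m\}$ and $a_j\in\Lambda$. Thus $|\Xi|=mn^{m-1}$. For $b\in F$ put
\[
\tau_\xi(b)=a_1^{(1)}\cdots a_{k-1}^{(k-1)}\;b^{(k)}\;a_{k+1}^{(k+1)}\cdots a_m^{(m)}.
\]
These sections over $V$ have three properties.
\begin{enumerate}[(i)]
\item $\tau_\xi(b)\subseteq b^{(1)}\N$ for all $\xi\in\Xi$ and $b\in F$.
\item The set $\Omega=\{\tau_\xi(b):\xi\in\Xi,\ b\in F_0\}$ has at most $|C|n^m$ elements.
\item The sections $\tau_\xi(b)$, indexed by $(\xi,b)\in\Xi\times F_1$, are pairwise disjoint.
\end{enumerate}
Property (i) follows from \eqref{eq:coset}, since $\N$ is $\I$-invariant and contains every $a_j^{(j)}$. For (ii), write $b=da_k$ with $d\in D$ and $a_k\in\Lambda$. By \eqref{eq:absorb}, $\tau_\xi(b)=\kappa a_1^{(1)}\cdots a_m^{(m)}$ for some $\kappa\in C$.

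To prove (iii), suppose that
\[
y_1^{(1)}\cdots y_m^{(m)}=z_1^{(1)}\cdots z_m^{(m)}
\]
at some $x\in V$, where $(y_j)$ and $(z_j)$ are different sequences in $\Lambda\cup F_1$, each with exactly one term in $F_1$. We compute in the group $\I_x$. Let $p_j,q_j\in P_j$ be the products of the first $j-1$ factors on the left and on the right, respectively.

Let $k$ be the largest index with $y_k\ne z_k$, and put $d=z_ky_k\inv$. Cancelling the later factors gives $d^{(k)}=q_k\inv p_k$. By \eqref{eq:generic} we have $d\notin E$, so $d\in D$. By \eqref{eq:letters}, both $y_k$ and $z_k$ lie in $F_1$. Hence all earlier terms lie in $\Lambda$.

Since $y_k$ and $z_k$ are disjoint, $d^{(k)}\ne1$ at $x$. So there is a largest $j<k$ with $y_j\ne z_j$. Apply \eqref{eq:absorb} to $t=z_j^{(j)}\cdots z_{k-1}^{(k-1)}$. For some $\kappa\in C$ we get
\[
p_k=q_kd^{(k)}=q_j\,t\,d^{(k)}=q_j\,\kappa\,t.
\]
Cancelling the factors in positions $j+1,\dots,k-1$ leaves $p_jy_j^{(j)}=q_j\kappa z_j^{(j)}$, that is,
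\[
(z_jy_j\inv)^{(j)}=\kappa\inv q_j\inv p_j.
\]
But $z_jy_j\inv\in E$ by \eqref{eq:letters}. This contradicts \eqref{eq:generic} and proves (iii).

\smallskip
\emph{Step 4: a shorter element.}
Given $\xi=(k,(a_j))$, choose a lift $u$ of $a_1^{(1)}\cdots a_{k-1}^{(k-1)}S_k$ and a lift $u'$ of $S_k\inv a_{k+1}^{(k+1)}\cdots a_m^{(m)}$. Define $T_\xi(g)=ugu'$ for $g\in A$. Then $T_\xi(J)\subseteq J$, and $T_\xi(u_b)$ is a lift of $\tau_\xi(b)$.

Fix a lift $u_\omega$ of each $\omega\in\Omega$. Shrink $V$ so that, for $b\in F_0$, each $T_\xi(u_b)$ is a scalar multiple of some $u_\omega$. All the elements $T_\xi(v)$ then lie in the $R$-module $Q$ generated by
\[
\{\rho_bu_\omega:b\in F_0,\ \omega\in\Omega\}.
\]
By \eqref{eq:ann}, $Q$ is a module over the nonzero commutative ring $\bar R=R/\mathfrak a$. By (ii), it is generated by $\nu$ elements, where
\[
\nu\le|F|\,|C|\,n^m<mn^{m-1}=|\Xi|.
\]
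An injective linear map $\bar R^{\,\Xi}\to Q$ would lift to an injective linear map $\bar R^{\,\Xi}\to\bar R^{\,\nu}$. No such map exists over a nonzero commutative ring when $|\Xi|>\nu$ \cite[\S1D]{Lam}. Hence there are $\lambda_\xi\in R$, not all in $\mathfrak a$, with $\sum_\xi\lambda_\xi T_\xi(v)=0$. Put
\[
f'=\sum_\xi\lambda_\xi T_\xi(f)=\sum_\xi\ \sum_{b\in F\setminus F_0}\lambda_\xi\rho_b\,T_\xi(u_b)\in J.
\]

Because $\N$ is $\LL$-invariant, the sets $b^{(1)}\N$ coincide for $b$ in one class of $F$ and are disjoint for different classes. By Lemma~\ref{lem:delta} they lie in $\Delta(\LL,\N)$. By (i), over the set belonging to $F_1$ the function $f'$ agrees with $\sum_\xi\lambda_\xi T_\xi(w)$. This sum is elementary, by (iii) and because some $\lambda_\xi\notin\mathfrak a$. So no shrinking of $V$ makes $f'$ zero.

After a last shrinking, $f'$ is therefore elementary, and its sections are among the $\tau_\xi(b)$ with $b\notin F_0$. By (i), it is admissible and shorter than $f$. This contradiction proves the claim made in Step~1.
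\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\N_\alpha)_{\alpha\le\mu}$ be an $\LL$-series with $\N_0=\N$, and let $J$ be an ideal containing a nonsingular element. By Lemma~\ref{lem:compress}, there is a least $\alpha\le\mu$ such that $J$ contains an elementary element supported in $\N_\alpha\Delta(\LL)$.

The support of an elementary element is compact and the sets $\N_\beta\Delta(\LL)$ are open and increasing, so $\alpha$ is not a limit ordinal. If $\alpha=\beta+1$, then $\N_\alpha\Delta(\LL)\subseteq\Delta(\LL,\N_\beta)$ by Lemma~\ref{lem:delta}, and Proposition~\ref{prop:descent} contradicts the minimality of $\alpha$. Thus $\alpha=0$, which is (a). For (b), apply (a) to the kernel.
\end{proof}

Here are some choices of $\LL$ and $\N$. For a locally constant cocycle $c:\G\to\Gamma$ into a discrete group, we write $\G_g=c\inv(g)$ and denote the identity of $\Gamma$ by $e$.

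\begin{cor}\label{cor:choices}
Both conclusions of Theorem~\ref{thm:main} hold for each of the following subbundles $\K$:
\begin{enumerate}[(a)]
\item $\N\Delta(\N)$, for any $\I$-invariant subbundle $\N$;
\item $[\I,\I]\,\Delta(\I)$, where $[\I,\I]$ is the fibrewise commutator subgroup;
\item $\Delta(\I)$, if the fibres of $\I$ are nilpotent of bounded class;
\item $(\I\cap\G_e)\,\Delta(\G_e)$, for any locally constant cocycle $c:\G\to\Gamma$;
\item $(\I\cap\G_e)\,\Delta(\G)$, for any such cocycle with $\Gamma$ nilpotent.
\end{enumerate}
\end{cor}

\begin{proof}
In each case we give a finite $\LL$-series in which every sufficiently small section $b\subseteq\N_{i+1}$ has the witness $\{b\}$ modulo $\N_i$.

For (a), take $\LL=\N$ and the series $\N\subseteq\I$. For (b) and (c), take $\LL=\I$ and use the terms of the fibrewise lower central series, in increasing order. These terms are open, since a product of commutators in one fibre extends to a product of commutators of sections.

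For (d), take $\LL=\G_e$ and the series $\I\cap\G_e\subseteq\I$. For (e), take $\LL=\G$ and $\N_i=\I\cap c\inv(Z_i)$, where $(Z_i)$ is the upper central series of $\Gamma$. In these two cases, sufficiently small means that $c$ is constant on $b$.
\end{proof}

\section{Gradings and graded ideals}\label{sec:graded}

In this section and the next, $\G$ is Hausdorff and $A=A_R(\G)$ is untwisted, so we use characteristic functions $1_B$ as lifts. If $W\subseteq\go$ is compact and open, then $1_WA1_W=A_R(\G|_W)$. If $O\subseteq\I|_W$ is compact, open and stable under conjugation by $\G|_W$, the convolution formula shows that $1_O$ is central in this corner. The next lemma supplies such sets.

\begin{lemma}\label{lem:class}
Let $b$ be a $\G$-finite section. Then there are a compact open set $W$ and pairwise disjoint sections $b_1,\dots,b_k$ over $W$, with $k\ge1$, whose union is stable under conjugation by $\G|_W$ and consists of conjugates of elements of $b$.
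\end{lemma}

\begin{proof}
Let $V=s(b)$, and let $O$ be the open set of all conjugates of elements of $b$ by $\G|_V$. Its fibres have bounded size, so we may choose $x\in V$ with $k=|O_x|$ maximal. As $\G$ is Hausdorff, the points of $O_x$ extend to pairwise disjoint sections $b_j\subseteq O$ over a compact open neighbourhood $W$ of $x$. By maximality of $k$, their union is $O\cap\I|_W$.
\end{proof}

A locally constant cocycle $c:\G\to\Gamma$ grades $A$, the component of degree $g$ consisting of the functions supported in $\G_g$. The following theorem provides a converse to Corollary~\ref{cor:choices}(e).

\begin{thm}\label{thm:sharp}
Let $\G$ be an ample Hausdorff groupoid and $c:\G\to\Gamma$ a locally constant cocycle into a torsion-free nilpotent group. The following are equivalent:
\begin{enumerate}[(a)]
\item $A_R(\G_e)$ detects ideals in $A_R(\G)$;
\item every nonzero ideal of $A_R(\G)$ contains a nonzero graded ideal;
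\item $\Delta(\G)\subseteq\G_e$.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary~\ref{cor:choices}(e) shows that (c) implies (a). A homogeneous element generates a graded ideal, so (a) implies (b).

Suppose that (c) fails. A torsion-free nilpotent group admits a total order invariant under left and right translation, and we fix one. Taking an inverse if necessary, we find a $\G$-finite section $b\subseteq\G_g$ with $g>e$. Let $W$ and $O=b_1\cup\dots\cup b_k$ be as in Lemma~\ref{lem:class}, and put
\[
z=b_1^{k!}\cdots b_k^{k!}.
\]
For $x\in W$, each element of $O_x$ permutes $O_x$ by conjugation, so its $k!$-th power commutes with $O_x$. The product defining $z$ at $x$ thus depends only on the set $O_x$. Hence $z$ is stable under conjugation by $\G|_W$. Moreover $c>e$ everywhere on $z$. So $y=1_W-1_z$ is a nonzero central element of $1_WA1_W$. We show that the ideal $J=AyA$ has no nonzero homogeneous element, so that (b) fails.

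Suppose that $f\in J$ is homogeneous and $f(\gamma)\ne0$. Since $f\in A1_WA$, the orbit containing $r(\gamma)$ and $s(\gamma)$ meets $W$. Choose moves $B,B'$, with $c$ constant on each, such that $r(\gamma)\in s(B)$, $s(\gamma)\in r(B')$ and $r(B)\cup s(B')\subseteq W$. Then $1_Bf1_{B'}$ is a nonzero homogeneous element of $1_WJ1_W=y\,A_R(\G|_W)$. Write it as $a-1_za$ with $0\ne a\in A_R(\G|_W)$.

We have $\supp(1_za)=z\supp a$. The least degree occurring in $a$ therefore does not occur in $1_za$, and the greatest degree occurring in $1_za$ exceeds every degree occurring in $a$. So $a-1_za$ has at least two nonzero components, a contradiction.
\end{proof}

Torsion-freeness is needed. For a field $K$ and the cocycle $\Z\to\Z/2\Z$, the subalgebra $K[t^{\pm2}]$ detects ideals in $K[t^{\pm1}]$, although (c) fails.

The graded ideal theorem of \cite[Section~5]{CEP} assumes that $\G_e$ is strongly effective, that is, $\G_e|_Y$ is effective for every closed $\G_e$-invariant set $Y\subseteq\go$. Only the $\G$-invariant sets matter. A $C^*$-algebraic counterpart of this fact, for amenable second-countable groupoids, is due to Christensen and Neshveyev \cite{CN2}.

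\begin{thm}\label{thm:graded}
Let $K$ be a field, $\G$ an ample Hausdorff groupoid and $c:\G\to\Gamma$ a locally constant cocycle into any discrete group. The following are equivalent:
\begin{enumerate}[(a)]
\item $U\mapsto A_K(\G|_U)$ is a lattice isomorphism from the open invariant subsets of $\go$ onto the graded ideals of $A_K(\G)$;
\item $\G_e|_Y$ is effective for every closed $\G$-invariant set $Y\subseteq\go$.
\end{enumerate}
\end{thm}

\begin{proof}
The map in (a) is always an order embedding, so only surjectivity is at issue. Recall that if $U$ is open and invariant with complement $Y$, then restriction $A_K(\G)\to A_K(\G|_Y)$ is a graded surjection with kernel $A_K(\G|_U)$.

Assume (b), and let $J$ be a graded ideal. Let $U$ be the union of the compact open sets $V\subseteq\go$ with $1_V\in J$. It is invariant, since $1_{BVB\inv}=1_B1_V1_{B\inv}$ for every move $B$. By compactness, $1_V\in J$ for every compact open $V\subseteq U$, so $A_K(\G|_U)\subseteq J$.

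Put $Y=\go\setminus U$, and suppose that the image $\bar J$ of $J$ in $A_K(\G|_Y)$ is nonzero. It contains a nonzero homogeneous element $f$. For a move $B\subseteq\supp f$ of $\G|_Y$, the product $1_{B\inv}f$ is nonzero of degree $e$. Lemma~\ref{lem:compress}, applied to the effective groupoid $\G_e|_Y$, now gives $1_{V'}\in\bar J$ for some nonempty compact open $V'\subseteq Y$. Write $V'=V\cap Y$ with $V$ compact and open in $\go$. Then $1_V\in J+A_K(\G|_U)=J$, so $V\subseteq U$, which is absurd. Hence $J=A_K(\G|_U)$.

Now suppose that (b) fails for $Y$, and put $U=\go\setminus Y$. The groupoid $\G_e|_Y$ has a section $b\ne s(b)$. Let $A_K(\G|_Y)$ act on the vector space with basis $Y\times\Gamma$ by
\[
f\cdot(x,g)=\sum_{s(\gamma)=x}f(\gamma)\,(r(\gamma),c(\gamma)g).
\]
The kernel of this action is graded and contains $1_{s(b)}-1_b\neq0$. It contains no characteristic function of a nonempty subset of $Y$. Its preimage $J$ in $A_K(\G)$ is thus a graded ideal strictly containing $A_K(\G|_U)$, while $1_V\in J$ only if $V\subseteq U$. So $J$ is not in the range of the map in (a).
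\end{proof}

\begin{example}
Let $\G$ be the groupoid of the Leavitt algebra $L_K(1,2)$. Its elements are the triples $(\alpha x,|\alpha|-|\beta|,\beta x)$, with $\alpha,\beta$ finite binary words and $x$ an infinite one. Let $c:\G\to\Z$ be the number of ones in $\alpha$ minus the number of ones in $\beta$. As $\G$ is minimal and effective, Theorem~\ref{thm:graded}(b) holds. However, $\{000\cdots\}$ is closed and $\G_0$-invariant, and the restriction of $\G_0$ to this point is $\Z$. So $\G_0$ is not strongly effective.
\end{example}

\section{Prime and semiprime Steinberg algebras}\label{sec:prime}

We use the following theorems of Connell and Passman \cite{Connell,Passman}, in the form recalled in \cite[Section~4]{St19}. A group ring $R[H]$ is prime if and only if $R$ is a domain and $H$ has no nontrivial finite normal subgroup. It is semiprime if and only if $R$ is reduced and the order of every finite normal subgroup of $H$ is a non-zero-divisor in $R$.

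Recall that $\G$ is \emph{topologically transitive} if any two nonempty open invariant subsets of $\go$ meet.

\begin{thm}\label{thm:prime}
Let $\G$ be an ample Hausdorff groupoid and $R$ a unital commutative ring.
\begin{enumerate}[(a)]
\item $A_R(\G)$ is prime if and only if $R$ is a domain, $\G$ is topologically transitive and every fibre of $\Delta(\G)$ is torsion-free.
\item $A_R(\G)$ is semiprime if and only if $R$ is reduced and the order of every torsion element of $\Delta(\G)$ is a non-zero-divisor in $R$.
\end{enumerate}
\end{thm}

Write $\Delta=\Delta(\G)$. Call an elementary element $f$ \emph{split} if each of its sections is $\G$-finite or disjoint from $\Delta$. In that case let $\theta(f)$ be the sum of the terms of the first kind. The next lemma is a groupoid version of the basic lemma of Passman's $\Delta$-method \cite[Chapter~4]{Passman}.

\begin{lemma}\label{lem:theta}
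Let $f$ and $g$ be split elementary elements over $U$ with $fAg=0$. Then $\theta(f)\theta(g)1_W=0$ for some nonempty compact open $W\subseteq U$.
\end{lemma}

\begin{proof}
Let $D$ be the set of $\G$-finite sections of $f$, with a common witness $C\ni1$. Let $E$ be the set of its other sections, and $F$ the set of sections of $g$. Put $M=|C|^{|D|}+1$.

As in Step~2 of Proposition~\ref{prop:descent}, and with the same notation, Lemma~\ref{lem:separate} gives moves $S_1,\dots,S_M\subseteq\G|_U$ with a common range $V$ such that
\begin{equation}\label{eq:avoid}
\varepsilon^{(k)}\cap\kappa\,(b'b\inv)^{(j)}=\emptyset
\qquad(j<k,\ \varepsilon\in E,\ \kappa\in C,\ b,b'\in F).
\end{equation}
Shrink $V$ so that each $d^{(k)}$ with $d\in D$ lies in a member of $C$. By the choice of $M$ there are $j<k$ with $d^{(j)}=d^{(k)}$ for all $d\in D$. Writing $h^{(i)}=1_{S_i}h1_{S_i\inv}$ for $h\in A$, we obtain
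\[
0=f^{(k)}g^{(j)}=\theta(f)^{(j)}g^{(j)}+(f-\theta(f))^{(k)}g^{(j)}.
\]
By \eqref{eq:avoid} the two summands have disjoint supports, so both vanish. Thus $\theta(f)g1_W=0$ for $W=s(S_j)$. Since $\Delta$ is a subbundle, the restriction of this function to $\Delta$ is $\theta(f)\theta(g)1_W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
We prove sufficiency in both parts together. Suppose that $J,J'$ are nonzero ideals with $JJ'=0$, where $J=J'$ in case (b). By Lemma~\ref{lem:compress} there are elementary elements $f\in J$ and $g\in J'$, each having $1$ among its sections. In case (b) take $g=f$. In case (a), transitivity provides a move from part of the base of $g$ into the base of $f$, and we conjugate $g$ by it. In either case, after shrinking, $f$ and $g$ are split over the same set $U$.

Fix $x\in U$. The restrictions $\theta(f)_x$ and $\theta(g)_x$ to the fibre at $x$ are nonzero elements of $R[\Delta_x]$. By the theorems quoted above, this ring is prime in case (a). It is semiprime in case (b), because every prime dividing the order of a finite subgroup is the order of one of its elements. So there is $\delta\in\Delta_x$ with $\theta(f)_x\,\delta\,\theta(g)_x\ne0$.

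Choose a $\G$-finite section $d$ containing $\delta$. Elements of $A$ are locally constant, so we may shrink $U$ to a neighbourhood of $x$ over which $d$ is defined and over every point of which $\theta(f)1_d\theta(g)$ is nonzero. Now $f1_d$ is split, $\theta(f1_d)=\theta(f)1_d$, and $f1_dAg=0$. This contradicts Lemma~\ref{lem:theta}.

We turn to necessity. If $\rho\rho'=0$ with $\rho,\rho'\in R$ nonzero, then $\rho A$ and $\rho'A$ are nonzero ideals with zero product. This gives the conditions on $R$. Likewise, disjoint nonempty open invariant sets give nonzero ideals with zero product.

Suppose that $\gamma\in\Delta$ has finite order $\ell>1$. As $\go$ is clopen, $\gamma$ lies in a $\G$-finite section all of whose elements have order $\ell$. Take $W$ and $b_1,\dots,b_k$ from Lemma~\ref{lem:class}, and fix $x\in W$. By Dietzmann's lemma, a finite conjugation-invariant set of torsion elements in a group generates a finite subgroup. So the values of the $b_j$ at $x$ generate a finite group $H$, whose order is divisible by $\ell$.

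Shrink $W$ to a neighbourhood of $x$ on which the $b_j$ satisfy a finite set of defining relations for $H$, and on which the sections representing distinct elements of $H$ are disjoint. The union $\mathcal H$ of these sections is generated fibrewise by $\bigcup_jb_j$, so it is stable under conjugation by $\G|_W$. Thus $y=1_{\mathcal H}$ is central in $1_WA1_W$, and
\[
y(1_W-1_{b_1})=0,\qquad y^2=|H|\,y.
\]
The first identity gives $yA(1_W-1_{b_1})=0$, so $A$ is not prime. If $\ell\rho=0$ for some nonzero $\rho\in R$, the second gives $(\rho y)A(\rho y)=0$, so $A$ is not semiprime.
\end{proof}

\section{Example: wreath products acting on the Cantor set}\label{sec:example}

Let $B$ be the additive group of $\Z[t^{\pm1}]$ or of $(\Z/p\Z)[t^{\pm1}]$, with $p$ prime. Let $H=B\rtimes\Z$, where $\Z$ acts through multiplication by $t$. Fix a minimal homeomorphism $\varphi$ of the Cantor set $X$, and let $H$ act on $X$ by $(\beta,n)\cdot x=\varphi^n(x)$. The transformation groupoid $\G=H\ltimes X$ is second-countable, Hausdorff, ample and minimal. Since $\varphi$ has no periodic points, $\I=B\times X$.

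\begin{lemma}\label{lem:wreath}
The FC-centre of $\G$ is $\go$.
\end{lemma}

\begin{proof}
If $(\beta,x)\in\Delta(\G)$, then $\{\beta\}\times V$ is $\G$-finite for some compact open neighbourhood $V$ of $x$. By minimality, $\varphi^{-n}(x)\in V$ for infinitely many $n$. For each such $n$, the element $(t^n\beta,x)$ is a conjugate of $(\beta,\varphi^{-n}(x))$ by $\G|_V$. These elements form a finite set only if $\beta=0$.
\end{proof}

First take $B=\Z[t^{\pm1}]$, and put $B_j=(t-1)^jB$ for $j\ge1$. The group $H/B_j$ is nilpotent, and the cocycle $\G\to H/B_j$ has kernel $B_j\times X$. Corollary~\ref{cor:choices}(e) and Lemma~\ref{lem:wreath} give the following.

\begin{cor}
For every $j\ge1$, a ring homomorphism defined on $A_R(\G)$ is injective if and only if it is injective on $A_R(B_j\times X)$.
\end{cor}

Here \cite[Theorem~3.1]{CEP} and \cite[Theorem~3.7]{BCC} require the whole of $A_R(B\times X)$. The groups $B_j$ have infinite index in $B$ and trivial intersection. Moreover, the corresponding statement is false in every fibre. Indeed, the subgroup $\Z\subseteq B$ of constant polynomials meets $B_j$ trivially, so the kernel of $R[B]\to R[B/\Z]$ is a nonzero ideal having zero intersection with $R[B_j]$.

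Now take $B=(\Z/p\Z)[t^{\pm1}]$ and a field $K$ of characteristic $p$. No isotropy group of $\G$ has a semiprime group algebra over $K$. Nevertheless, $A_K(\G)$ is prime, by Theorem~\ref{thm:prime} and Lemma~\ref{lem:wreath}.

\end{document}
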